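\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sto}{\mathrm{Sto}}
\newcommand{\Mzero}{\cM^{\mathrm{zero}}}
\newcommand{\ii}{{\scriptstyle\sqrt{-1}}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[The tt*-Toda equations and the Weyl alcove]
{An elementary proof of the alcove description\\
of the solutions of the tt*-Toda equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest and Ho showed that the Stokes data of the solutions of the
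tt$^*$-Toda equations which are smooth near zero form a convex subset of a
Weyl alcove of $SU_{n+1}$. We give a short proof of this theorem. The Stokes
data form a companion matrix. Its eigenvalues are obtained as a limit of
parallel transport along a fixed arc, and all the required solutions come from
one minimization problem. The argument is the same for even and odd $n$, and
for interior and boundary points of the convex set. We also give a direct
proof of the corresponding classification of global solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Among the tt$^*$ equations of Cecotti and Vafa \cite{CV}, the best understood
are the tt$^*$-Toda equations
\begin{equation}\label{ost}
2(w_i)_{t\bar t}=-e^{2(w_{i+1}-w_i)}+e^{2(w_i-w_{i-1})}.
\end{equation}
The unknowns are real functions of $|t|$ with $w_{i+n+1}=w_i$ and
$w_i+w_{n-i}=0$. A solution determines a linear meromorphic o.d.e., whose
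Stokes data are encoded in one matrix $M\in SL_{n+1}\bC$. The main theorem of
Guest and Ho \cite[Theorem 5.6]{GH1} identifies the matrices $M$ which come
from solutions that are smooth near $t=0$. They are the points of a Steinberg
cross-section whose spectrum lies on the unit circle and is stable under
inversion, and they correspond to a convex subset of a Weyl alcove of
$SU_{n+1}$.

The proof in \cite{GH1} has three substantial inputs. The eigenvalues of $M$
are found by passing to an auxiliary connection through the loop group Iwasawa
factorization of \cite{GIL3}, with a modification in the resonant case.
Solutions are supplied either by that factorization or by the global existence
theorems of \cite{GL,GIL1,GIL2,M1,M2}. Finally, Steinberg's theory of regular
elements \cite{St} shows that $M$ is determined by its eigenvalues. The
extension to other groups in \cite{GH2} also uses the auxiliary connection. So
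does the later treatment of Guest, Its and Lin \cite{GIL4}, which reaches the
boundary of the convex set by combining a Riemann-Hilbert problem with p.d.e.\
results. Mochizuki's approach \cite{M1,M2} rests on the Kobayashi-Hitchin
correspondence and on limit mixed twistor structures. A recent summary of the
theory is given in \cite[section 2]{GH3}.

The proof given here uses none of these tools. It is arranged as follows.
Section \ref{toda} fixes notation. In section \ref{stokes} we define $M$ and
relate it to parallel transport along an arc. In section \ref{classes} we
show that $M$ is a companion matrix (Theorem \ref{thm:section}). In section
\ref{solutions} we construct solutions by minimizing an action (Proposition
\ref{pro:gamma}) and deduce the theorem of Guest and Ho (Theorem
\ref{thm:main}). We then classify the global solutions, which is not needed for
the main theorem. Section \ref{examples} contains two examples. The
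eigenvalues of $M$ are computed in section \ref{limit}.

The chief simplification is in this last step. After a rescaling, the arc lies
on the unit circle, away from both poles. There the o.d.e.\ converges, along a
sequence $t\to0$, to a diagonal Euler equation. So we need only the continuous
dependence of an o.d.e.\ on its coefficients over a compact interval, and
resonance plays no role. Apart from textbook facts, the only result we quote is
the classical existence theorem for sectorial solutions, which is needed to
define $M$. The longer methods do give more, such as connection matrices and
finer asymptotics, and we say nothing about those.

Several ingredients have precedents. The relation between monodromy exponents
and behaviour at $t=0$ is classical for Painlev\'e equations \cite{J}, and was
worked out for (\ref{ost}) in low rank in \cite{GIL1}. The Lax pair and the use
of cyclic symmetry are taken from \cite{GIL1,GH1}, and the isospectrality of a
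transport matrix is a standard device \cite{FT}. It is known that the entries
of the Stokes factors are coefficients of a characteristic polynomial
\cite{M1,GIL4} (see also \cite{Ho}). The matrix pattern by which we prove this
is the Hessenberg form \cite{EKSV} of a Fiedler companion matrix \cite{Fi}. Our
comparison with the Steinberg cross-section is the argument of \cite{GH1}, with
one formula in place of the tables of roots. Sobolev space methods are applied
to (\ref{ost}) in \cite[section 10]{GIL4}, on discs and followed by limiting
arguments. We avoid those limits by means of a test function suggested by the
logarithmic factors in the model metrics of \cite{Si}.

\section{The tt$^*$-Toda equations}\label{toda}

As in \cite{GH1}, let $n\ge2$. Put $N=n+1$. We index the coordinates of $\bR^N$
by $0,\dots,n$, read modulo $N$, and identify vectors with diagonal matrices
when convenient. The unknown $w$ takes values in
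\[
\fa=\{v\in\bR^N \mid v_i+v_{n-i}=0\}.
\]
Write $x=|t|=e^s$, and let a dot denote $d/ds$. Then (\ref{ost}) reads
\begin{equation}\label{ode}
\ddot w_i=2(a_{i-1}-a_i),\qquad a_i=e^{2(s+w_{i+1}-w_i)}.
\end{equation}
Equivalently,
\begin{equation}\label{grad}
\ddot w=e^{2s}\nabla F(w),\qquad
F(v)=\sum_{i=0}^n\bigl(e^{2(v_{i+1}-v_i)}-1\bigr).
\end{equation}
We have $F\ge0$, since $e^y-1\ge y$. Also $\nabla F(\fa)\subseteq\fa$, since $F$
is invariant under the orthogonal involution $(v_i)\mapsto(-v_{n-i})$, whose
fixed space is $\fa$.

Following \cite{GH1}, we call a solution {\em smooth near zero}, with
{\em asymptotic data} $\gamma\in\fa$, if it is defined for all sufficiently
negative $s$ and $2w(s)/s\to\gamma$ as $s\to-\infty$. Put
\[
b_i=2+\gamma_{i+1}-\gamma_i,\qquad
\cC=\{\gamma\in\fa \mid b_0,\dots,b_n\ge0\}.
\]

\begin{thm}[\cite{GL,GIL1,GIL2,M1,M2}]\label{thm:global}
Every solution defined for all $s\in\bR$ is smooth near zero, and
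$w\mapsto\gamma$ is a bijection from the set of these solutions to $\cC$.
\end{thm}

This will not be used in the proof of Theorem \ref{thm:main}. We prove it in
section \ref{conclusion}.

\section{Stokes Analysis}\label{stokes}

Let $W$ be the matrix whose only nonzero entries are
$W_{i,i+1}=e^{w_{i+1}-w_i}$, $i\in\bZ/N$. For fixed $x$, the linear equation
attached to a solution $w$ is
\begin{equation}\label{linear}
\Psi_\zeta=\bigl(-\zeta^{-2}W-\zeta^{-1}\dot w+x^2W^T\bigr)\Psi .
\end{equation}

\noindent{\em Diagonalization.}
Put
\[
\omega=e^{2\pi\ii/N},\qquad d=\diag(1,\omega,\dots,\omega^n),\qquad
\kappa=(-1)^Ne^{\pi\ii/N}.
\]
To treat both parities at once, extend the standard basis $e_0,\dots,e_n$ of
$\bC^N$ to all integer indices by
\[
e_{j+N}=(-1)^ne_j .
\]
Define matrices $E_{i,j}$, $P$ and $G$ by
\[
E_{i,j}=e_ie_j^T,\qquad Pe_j=e_{j-1},\qquad
Ge_j=\kappa^je^{-w}(1,\omega^j,\dots,\omega^{nj})^T .
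\]
The last formula is consistent for all $j\in\bZ$ because $\kappa^N=(-1)^n$. The
matrix $P$ is orthogonal with determinant $1$, and the definitions give
\begin{equation}\label{identities}
WG=Gd,\quad d^{-1}Wd=\omega W,\quad d^{-1}G=\kappa GP,\quad
P^{-1}dP=\omega^{-1}d .
\end{equation}
Each diagonal entry of $G^{-1}\dot wG$ equals $\frac1N\sum\dot w_i=0$.

\medskip
\noindent{\em Singular directions.}
Let $\alpha_{i,j}$, for distinct $i,j\in\bZ/N$, be the root of $SL_N\bC$ with
root subgroup $U_{\alpha_{i,j}}=I+\bC E_{i,j}$. Its singular direction is
$\arg(\omega^j-\omega^i)$. If we choose integer representatives with $0<i-j<N$,
this is $\frac\pi N(i+j)-\frac\pi2$ modulo $2\pi$. Hence the singular directions
are
\[
\theta_\ell=\tfrac\pi N(q-\ell)-\tfrac\pi2\quad(\ell\in\bZ),
\qquad\text{where } q=\lfloor n/2\rfloor,
\]
and the set of roots with direction $\theta_\ell$ is
\begin{equation}\label{roots}
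R_\ell=\{\alpha_{i,j}\mid i,j\in\bZ,\ \ i+j=q-\ell,\ \ 0<i-j<N\}.
\end{equation}
The representatives $(i,j)$ with $0<i-j<N$ of an unordered pair in $\bZ/N$ form
one orbit of the map $(i,j)\mapsto(j+N,i)$, which raises $i+j$ by $N$. So the
pairs in (\ref{roots}) are exactly the $2$-cycles of the involution
\[
\tau_\ell(i)=q-\ell-i
\]
of $\bZ/N$, each taken once. In particular they are disjoint, and
\[
\sto_\ell:=\prod_{\alpha\in R_\ell}U_\alpha
=I+\sum_{\alpha_{i,j}\in R_\ell}\bC E_{i,j}.
\]

\noindent{\em Stokes factors.}
We use the following classical theorem (\cite{BJL}; see also
\cite[Theorem 1.4]{FIKN} and \cite{B}). Suppose that
$\Psi_\zeta=(\zeta^{-2}A_0+\zeta^{-1}A_1+\cdots)\Psi$ is meromorphic at $0$,
that $G^{-1}A_0G=-d$, and that $G^{-1}A_1G$ has zero diagonal. Then on each
sector
\[
\Omega_\ell=\{\theta_\ell-\tfrac\pi2<\arg\zeta<\theta_{\ell-1}+\tfrac\pi2\}
\]
there is a fundamental solution $\Psi_\ell$ such that
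\begin{equation}\label{normal}
\Psi_\ell(\zeta)e^{-d/\zeta}\to G
\quad\text{as $\zeta\to0$ along each ray of the sector.}
\end{equation}
This applies to (\ref{linear}). We continue each $\Psi_\ell$ to the universal
cover of $\bC^*$, where multiplication by $\omega$ means rotation by $2\pi/N$.

\begin{df}\label{def:M}
The Stokes factors $Q_\ell$ are given by $\Psi_{\ell+1}=\Psi_\ell Q_\ell$. Put
\[
M=Q_0Q_1P,\qquad \cM=\sto_0\,\sto_1\,P\subseteq SL_N\bC .
\]
\end{df}

These are the objects $\tilde M^{(0)}$ and $\cM_{n+1}$ of \cite{GH1}. Our index
$\ell$ is written there as $1+\frac{\ell}{n+1}$, our $G$ as $\tilde P_0$, and our
$P$ as $\hat\Pi$ ($N$ even) or $\Pi$ ($N$ odd).

\begin{lm}\label{lm:cyclic}
The solutions $\Psi_\ell$ are unique, $M\in\cM$, and
\begin{equation}\label{cyclic}
d^{-1}\Psi_0(\omega\zeta)=\kappa\,\Psi_0(\zeta)M .
\end{equation}
\end{lm}

\begin{proof}
If $\Psi$ and $\Psi C$ both satisfy (\ref{normal}) on a sector, then
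$C_{ij}e^{(\omega^i-\omega^j)/\zeta}\to\delta_{ij}$ along its rays. Thus
$C_{ii}=1$, and an off-diagonal $C_{ij}$ vanishes unless the sector lies in the
open half-plane bisected by $\omega^j-\omega^i$. As $\Omega_\ell$ has opening
greater than $\pi$, this gives uniqueness. As $\Omega_\ell\cap\Omega_{\ell+1}$ is
the half-plane bisected by $\theta_\ell$, it also gives $Q_\ell\in\sto_\ell$.

By (\ref{identities}), the function $d^{-1}\Psi_0(\omega\zeta)(\kappa P)^{-1}$
solves (\ref{linear}) and satisfies (\ref{normal}) on
$\omega^{-1}\Omega_0=\Omega_2$. It therefore equals $\Psi_2=\Psi_0Q_0Q_1$.
\end{proof}

\section{Conjugacy classes}\label{classes}

Let $\Gamma=R_0\cup R_n$, in any order in which $R_0$ comes first. For
$\alpha=\alpha_{i,j}\in\Gamma$, let $\sigma_\alpha\in SL_N\bC$ be a monomial
matrix representing the transposition of $i$ and $j$. As in
\cite[section 4]{GH1}, these representatives are to be chosen so that
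$\prod_{\alpha\in\Gamma}\sigma_\alpha=P$. The proof below shows that this can be
done.

\begin{df}
The Steinberg cross-section is
$\cR^\Gamma=\prod_{\alpha\in\Gamma}(U_\alpha\sigma_\alpha)$.
\end{df}

\begin{thm}\label{thm:section}
(i) The map $X\mapsto\det(\mu I-X)$ is a bijection from $\cM$ to the set of monic
polynomials of degree $N$ with constant term $(-1)^N$.

(ii) $\Gamma$ is a system of simple roots, and $\cM=\cR^\Gamma$.
\end{thm}

\begin{proof}
(i) For $1\le k\le N$ put
\[
i_k=\lfloor\tfrac{q+k}2\rfloor,\qquad j_k=\lfloor\tfrac{q-k}2\rfloor,\qquad
I_k=\{j_k+1,\dots,i_k\}.
\]
Thus $(i_k,j_k)$ is the only pair of integers with difference $k$ and sum $q$ or
$q-1$. By (\ref{roots}), $R_0\cup R_1$ consists of the $\alpha_{i_k,j_k}$ with
$k\le n$. The intervals $I_1\subset\dots\subset I_N$ are nested, and $|I_k|=k$.

For $k,l\le n$ we have $1\le i_l-j_k\le n$, so $E_{i_k,j_k}E_{i_l,j_l}=0$. Hence
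$\cM$ consists of the matrices
\[
X=\Bigl(I+\sum_{k=1}^nc_kE_{i_k,j_k}\Bigr)P=P+\sum_{k=1}^nc_kE_{i_k,j_k+1},
\qquad c_k\in\bC .
\]
Put $c_N=(-1)^n$. In the basis $(e_i)_{i\in I_N}$, the matrix $X$ has ones on the
superdiagonal, $c_k$ in position $(\max I_k,\min I_k)$ for $1\le k\le N$, and
zeros elsewhere. (Section \ref{examples} displays two cases.)

The directed graph of $X$ thus has steps $i\to i+1$ and return edges
$\max I_k\to\min I_k$. After each return edge, a path must visit $i_1$ before it
can take a return edge again, since $i_1$ lies in every $I_k$. So the simple
cycles are just the $I_k$, with weights $c_k$, and no two of them are disjoint.
Expanding the determinant over permutations gives
\begin{equation}\label{charpoly}
\det(\mu I-X)=\mu^N-c_1\mu^{N-1}-\dots-c_n\mu-c_N ,
\end{equation}
which proves (i).

(ii) Let $p_k$ be the element of $I_k\setminus I_{k-1}$, where $I_0=\emptyset$.
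It is whichever of $\frac{q+k}2$ and $\frac{q+1-k}2$ is an integer. If
$k\equiv q$ mod $2$, the pair $(p_k,p_{k+1})$ has sum $q$ and difference $k$.
Otherwise $(p_k,p_{k+1}-N)$ has sum $q-n$ and difference $N-k$. By
(\ref{roots}), $\Gamma=\{\alpha_{p_k,p_{k+1}}\mid 1\le k\le n\}$. This is a
simple system, since $p_1,\dots,p_N$ is an ordering of $\bZ/N$.

As the pairs in $R_\ell$ are the $2$-cycles of $\tau_\ell$, for $\ell=0,n$ we have
\[
\prod_{\alpha\in R_\ell}(U_\alpha\sigma_\alpha)=\sto_\ell\,S_\ell,
\qquad\text{where $S_\ell=\prod_{\alpha\in R_\ell}\sigma_\alpha$ represents
$\tau_\ell$.}
\]
Since $\tau_0\tau_n(i)=i-1$, we can arrange $S_0S_n=P$ by multiplying the last
$\sigma_\alpha$ by a diagonal matrix of determinant $1$. Moreover
$\tau_0R_n=R_1$: if $(i,j)$ has sum $q-n$ and difference $k$, then $(q-i,q-j-N)$
has sum $q-1$ and difference $N-k$. Therefore
\[
\cR^\Gamma=\sto_0\,S_0\,\sto_n\,S_n=\sto_0\,\sto_1\,S_0S_n=\cM .\qedhere
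\]
\end{proof}

\section{Solutions of the tt$^*$-Toda equations}\label{solutions}

\begin{pro}\label{pro:gamma}
(i) Let $w$ be smooth near zero with asymptotic data $\gamma$. Then
$\gamma\in\cC$, and there is a sequence $s_\nu\to-\infty$ along which
$\dot w\to\gamma/2$ and all $a_i\to0$.

(ii) Every $\gamma\in\cC$ is the asymptotic data of a solution which is smooth
near zero.
\end{pro}

\begin{proof}
(i) We have $(\log a_i)/s\to b_i$ and $\sum b_i=2N$. So some $b_j$ is positive,
and then $a_j$ is integrable near $-\infty$. If $a_{i-1}$ were integrable and
$a_i$ were not, then (\ref{ode}) would give $\dot w_i\to+\infty$ as
$s\to-\infty$, although $w_i/s$ has a finite limit. Going round the cycle from
$j$, we see that every $a_i$ is integrable. Hence every $b_i\ge0$, and
$\sum a_i\to0$ along some sequence. Also $\ddot w$ is integrable, so $\dot w$ has
a limit, which must be $\gamma/2$.

(ii) Consider the Hilbert space of locally absolutely continuous maps
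$u:(-\infty,0]\to\fa$ with $u(0)=0$ and finite norm $\|\dot u\|_{L^2}$. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{sqrt}
|u(s)|\le|s|^{1/2}\|\dot u\|_{L^2}.
\end{equation}
Put $w=u+\frac12s\gamma$ and
\[
J(u)=\int_{-\infty}^0\bigl(\tfrac12|\dot u|^2+e^{2s}F(w)\bigr)\,ds
\ \in[0,\infty].
\]
The map $u_*=\frac12\gamma\log(1-s)$ belongs to our space, and for it
\[
e^{2s}F(w)\le\sum_i e^{b_is}(1-s)^{b_i-2}.
\]
Each summand is integrable when $b_i\ge0$, including when $b_i=0$. Thus
$J(u_*)<\infty$.

A minimizing sequence for $J$ is bounded, so a subsequence converges weakly, and
hence pointwise by (\ref{sqrt}). By Fatou's lemma and the weak lower
semicontinuity of the norm, its limit $u$ minimizes $J$. Since
$\nabla F(\fa)\subseteq\fa$, compactly supported variations show that $w$ solves
(\ref{grad}) weakly for $s<0$. As $w$ is continuous, it is a smooth solution.
Finally $2w/s\to\gamma$ by (\ref{sqrt}).
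\end{proof}

\begin{df}
$\Mzero\subseteq\cM$ is the set of matrices $M$ of the solutions which are smooth
near zero.
\end{df}

The next theorem is proved in section \ref{limit}.

\begin{thm}\label{thm:eigenvalues}
Let $w$ be smooth near zero with asymptotic data $\gamma$. Then $M$ is
independent of $x$, and its eigenvalues, with multiplicity, are
\[
(-1)^ne^{\pi\ii\beta_j},\qquad \beta_j=\frac{\gamma_j+2j-n}{N}
\qquad(0\le j\le n).
\]
\end{thm}

Let $\cR^{\Gamma,c,p}$ be the set of $X\in\cR^\Gamma$ whose spectrum

(c) lies on the unit circle, and

(p) is stable under $\mu\mapsto1/\mu$.

\noindent Spectra are counted with multiplicity, so that (p) is the
(anti-)palindromic condition of \cite{GH1}. The conjugacy classes of $SU_N$ are
represented by the diagonal matrices $e^{\pi\ii\varrho}$ with $\varrho$ in the
Weyl alcove
\[
\fA=\{\varrho\in\bR^N\mid
\varrho_0\le\dots\le\varrho_n\le\varrho_0+2,\ \textstyle\sum\varrho_j=0\}.
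\]
The fixed set of the involution $(\varrho_j)\mapsto(-\varrho_{n-j})$ of $\fA$ is
the convex set
\[
\fA^p=\fA\cap\fa=\{\varrho\in\fa\mid-1\le\varrho_0\le\dots\le\varrho_n\le1\}.
\]

\begin{thm}[{\cite[Theorem 5.6]{GH1}}]\label{thm:main}
We have $\Mzero=\cR^{\Gamma,c,p}$. The semisimple part of each
$X\in\cR^{\Gamma,c,p}$ is conjugate to $e^{\pi\ii\varrho}$ for exactly one
$\varrho\in\fA^p$, and $X\mapsto\varrho$ is a bijection
$\cR^{\Gamma,c,p}\to\fA^p$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Sigma$ be the set of multisets of $N$ complex numbers with product $1$
which satisfy (c) and (p). By Theorem \ref{thm:section}, taking the spectrum is
a bijection $\cR^{\Gamma,c,p}\to\Sigma$.

In an element of $\Sigma$ the non-real numbers occur in inverse pairs, so $-1$
has even multiplicity. Write the numbers as $e^{\pi\ii\varrho_j}$ with
$-1\le\varrho_0\le\dots\le\varrho_n\le1$, using the exponents $-1$ and $1$
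equally often. There is exactly one way to do this, and it gives
$\varrho\in\fa$. Hence $\varrho\mapsto\{e^{\pi\ii\varrho_j}\}$ is a bijection
$\fA^p\to\Sigma$. Diagonalizable matrices are conjugate if and only if they have
the same spectrum, so the second assertion follows.

Next, $\beta\in\fa$ if and only if $\gamma\in\fa$, and
\[
\beta_{j+1}-\beta_j=b_j/N\quad(0\le j<n),\qquad \beta_0+2-\beta_n=b_n/N .
\]
So $\gamma\mapsto\beta$ is a bijection $\cC\to\fA^p$. Multiplication by $(-1)^n$
permutes $\Sigma$, because $nN$ is even. By Proposition \ref{pro:gamma} and
Theorem \ref{thm:eigenvalues}, the set of spectra of elements of $\Mzero$ is
therefore exactly $\Sigma$. An element of $\cM=\cR^\Gamma$ is determined by its
spectrum, so $\Mzero=\cR^{\Gamma,c,p}$. \qed

\medskip
The proof shows that $\gamma\mapsto M\mapsto\varrho$ are both bijections.
Explicitly, $\varrho=\beta$ if $N$ is odd, and
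\[
\varrho=(\beta_m-1,\dots,\beta_n-1,\ \beta_0+1,\dots,\beta_{m-1}+1)
\]
if $N=2m$. These are the formulae of \cite[sections 5.1, 5.2]{GH1}, where in the
even case the coordinates of the alcove are listed starting from $\beta_0+1$.

\subsection{Conclusion: global solutions}\label{conclusion}

A little more work gives the global classification. The estimates below are of
Keller-Osserman type \cite{Ke,Os}. The uniqueness argument is a one-variable
form of the subharmonicity of the distance between two harmonic metrics.

\begin{proof}[Proof of Theorem \ref{thm:global}]
The function $F$ is strictly convex on $\fa$, and for some $\delta>0$ it
satisfies there
\begin{equation}\label{F}
F(v)\ge\delta|v|^2,\qquad F(v)+N\ge e^{\delta|v|},\qquad
\langle\nabla F(v),v\rangle\ge\delta|v|F(v).
\end{equation}
Indeed, put $y_i=2(v_{i+1}-v_i)$ and $y=\max y_i$. The $y_i$ have sum zero and
determine $v\in\fa$, so $y\ge\delta_0|v|$ for a constant $\delta_0>0$. Now use
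$F=\sum(e^{y_i}-1-y_i)\ge y^2/2$, $F+N\ge e^y$, and
$\langle\nabla F,v\rangle=\sum y_i(e^{y_i}-1)\ge y(e^y-1)\ge yF/N$.

\smallskip
\noindent{\em Existence.}
Given $\gamma\in\cC$, repeat the proof of Proposition \ref{pro:gamma}(ii) for
maps $u:\bR\to\fa$ with squared norm $|u(0)|^2+\|\dot u\|_{L^2}^2$. This time put
$w=u+\frac12\gamma\min(s,0)$ and minimize
\[
K(u)+\tfrac12\langle\gamma,u(0)\rangle,\qquad
K(u)=\int_\bR\bigl(\tfrac12|\dot u|^2+e^{2s}F(w)\bigr)\,ds .
\]
This is finite at $u_*$, extended by zero. By (\ref{F}),
\[
|u(0)|^2\le2\int_0^1(|u|^2+|\dot u|^2)\,ds\le\mathrm{const}\cdot K(u).
\]
So the functional is bounded below and minimizing sequences are bounded, and a
minimizer exists as before. The first variation in a compactly supported
direction $\phi$ is
$\int(\langle\dot w,\dot\phi\rangle+e^{2s}\langle\nabla F(w),\phi\rangle)\,ds$.
Hence $w$ solves (\ref{grad}) on $\bR$. Its asymptotic data is $\gamma$, by
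(\ref{sqrt}) applied to $u-u(0)$.

\smallskip
\noindent{\em Two observations.}
Let $w\ne\tilde w$ be solutions on an interval, and let $r=|w-\tilde w|$.
Wherever $r>0$,
\begin{equation}\label{convex}
r\ddot r\ge e^{2s}\langle w-\tilde w,\nabla F(w)-\nabla F(\tilde w)\rangle>0 .
\end{equation}
Since $r\ge0$, it follows that $r$ is convex. It has at most one zero, since
otherwise $w$ and $\tilde w$ would agree on an interval, and so everywhere.
Taking $\tilde w=0$ and using (\ref{F}), we get
\begin{equation}\label{norm}
\ddot r\ge\delta e^{2s}F(w)\qquad\text{for $r=|w|$, wherever $r>0$.}
\end{equation}

Secondly, for any constant $C>0$,
\begin{equation}\label{KO}
\ddot g\ge Ce^{\delta g}\ \text{ on }[s_1,\infty)
\quad\Longrightarrow\quad\dot g\le0 .
\end{equation}
For if $\dot g>0$ at some point, then $g\to\infty$, and
$\frac12\dot g^2-\frac C\delta e^{\delta g}$ is nondecreasing from that point on.
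The derivative of the positive function $e^{-\delta g/2}$ is then eventually
less than a negative constant, which is impossible.

\smallskip
\noindent{\em Asymptotics.}
Let $w$ be a nonzero solution, and choose $s_0$ so that $w$ has no zero on
$(-\infty,s_0]$. By (\ref{norm}) and (\ref{F}), the function
$g=|w|+\frac2\delta s+\frac{\delta N}4e^{2s}$ satisfies there
\[
\ddot g\ge\delta e^{2s}(F(w)+N)=\delta\sum a_i
\ge\delta e^{2s+\delta|w|}\ge Ce^{\delta g}
\]
for some $C>0$. Applying (\ref{KO}) to $g(-s)$ gives $\dot g\ge0$, so
$\delta\int_{-\infty}^{s_0}\sum a_i\,ds\le\dot g(s_0)$. By (\ref{ode}), $\dot w$
has a limit at $-\infty$. Thus $w$ is smooth near zero, and $\gamma\in\cC$ by
Proposition \ref{pro:gamma}(i).

\smallskip
\noindent{\em Uniqueness.}
A global solution is bounded as $s\to+\infty$. Otherwise the convex function
$r=|w|$ tends to infinity, so eventually $\dot r>0$ and, by (\ref{norm}) and
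(\ref{F}), $\ddot r\ge e^{\delta r}$. This contradicts (\ref{KO}). Now let $w$
and $\tilde w$ be global solutions with the same $\gamma$. Then $|w-\tilde w|$ is
convex and is $o(|s|)$ at both ends of $\bR$, so it is constant. By
(\ref{convex}) the constant is zero.
\end{proof}

The step on asymptotics used only a half-line. So every solution on a punctured
disc $0<|t|<\epsilon$ is smooth near zero in the sense of section \ref{toda}.
Composing the bijections $w\mapsto\gamma\mapsto M\mapsto\varrho$, we also recover
\cite[Proposition 5.7]{GH1}:

\begin{cor}
The conjugacy class of the semisimple part of $M$ gives a bijection from the set
of solutions on $\bC^*$ to $\fA^p$.
\end{cor}

\section{Examples}\label{examples}

We display the companion matrices of section \ref{classes} in two cases, and
compare them with the Stokes parameters $s_1^\bR,s_2^\bR$ of
\cite[section 6]{GH1}.

\subsection{The case $n+1=4$}

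The intervals $I_k$ are $\{1\}$, $\{0,1\}$, $\{0,1,2\}$, $\{-1,0,1,2\}$. In the
basis $e_{-1},\dots,e_2$ the matrix $M$ is
\[
\begin{pmatrix}
0&1&0&0\\ 0&0&1&0\\ 0&c_2&c_1&1\\ -1&c_3&0&0
\end{pmatrix}.
\]
Put $\xi=2\cos\frac\pi4(\gamma_0+1)$ and $\eta=2\cos\frac\pi4(\gamma_1+3)$.
Theorem \ref{thm:eigenvalues} and (\ref{charpoly}) give $c_1=c_3=\xi+\eta$ and
$c_2=-2-\xi\eta$. These are $-s_1^\bR$ and $s_2^\bR$.

\subsection{The case $n+1=5$}

The intervals are $\{1\}$, $\{1,2\}$, $\{0,1,2\}$, $\{0,\dots,3\}$,
$\{-1,\dots,3\}$. In the basis $e_{-1},\dots,e_3$ the matrix $M$ is
\[
\begin{pmatrix}
0&1&0&0&0\\ 0&0&1&0&0\\ 0&0&c_1&1&0\\ 0&c_3&c_2&0&1\\ 1&c_4&0&0&0
\end{pmatrix}.
\]
With $\xi=2\cos\frac\pi5(\gamma_0-4)$ and $\eta=2\cos\frac\pi5(\gamma_1-2)$ we
get $c_1=-c_4=1+\xi+\eta$ and $c_2=-c_3=-2-\xi-\eta-\xi\eta$. These are $s_1^\bR$
and $s_2^\bR$.

\section{Proof of Theorem \ref{thm:eigenvalues}}\label{limit}

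Put $z=x\zeta$ and $V=xW$. The nonzero entries of $V$ are the numbers
$\sqrt{a_i}$. Equation (\ref{linear}) becomes
\[
z\Psi_z=A\Psi,\qquad A=-z^{-1}V-\dot w+zV^T .
\]
Let $Y(s,z)$ be its solution with $Y(s,1)=I$ along the arc of the unit circle
from $1$ to $\omega$. It depends smoothly on $s$, and it equals
$\Psi_0(z/x)\Psi_0(1/x)^{-1}$. By (\ref{cyclic}),
\begin{equation}\label{H}
H(s):=d^{-1}Y(s,\omega)=\Psi_0(1/x)\,\kappa M\,\Psi_0(1/x)^{-1}.
\end{equation}

\noindent{\em The spectrum of $H$ is constant.}
Put $B=z^{-1}V+zV^T$. We have
\[
\dot V=V+[V,\dot w],\qquad \dot V^T=V^T-[V^T,\dot w],\qquad \ddot w=2[V^T,V],
\]
the last being (\ref{ode}). Hence
\[
\dot A-zB_z=-\ddot w-[B,\dot w]=[B,A].
\]
It follows that $\dot Y-BY$ also solves $z\Psi_z=A\Psi$. Its value at $z=1$ is
$-B(1)$, so $\dot Y=BY-YB(1)$. By (\ref{identities}) we have
$d^{-1}B(\omega)=B(1)d^{-1}$, and therefore
\[
\dot H=[B(1),H].
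\]
Thus the traces of all powers of $H$ are constant, and so is its characteristic
polynomial. By (\ref{H}) and Theorem \ref{thm:section}(i), $M$ is independent of
$x$.

\medskip
\noindent{\em The limit of $H$.}
Along the sequence $s_\nu$ of Proposition \ref{pro:gamma}(i) we have $V\to0$ and
$\dot w\to\gamma/2$. So $A\to-\gamma/2$ uniformly on the arc, and
$Y(s_\nu,z)\to z^{-\gamma/2}$ by continuous dependence on the coefficients. Hence
\[
H(s_\nu)\to d^{-1}e^{-\pi\ii\gamma/N}.
\]
By (\ref{H}), $M$ has the same characteristic polynomial as the diagonal matrix
$\kappa^{-1}d^{-1}e^{-\pi\ii\gamma/N}$. The $j$-th entry of that matrix is
\[
(-1)^Ne^{-\pi\ii(\gamma_j+2j+1)/N}=(-1)^ne^{-\pi\ii\beta_j}
=(-1)^ne^{\pi\ii\beta_{n-j}},
\]
which proves the theorem. \qed

\end{document}
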